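\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\hdepth}{hdepth}
\DeclareMathOperator{\spd}{spd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[The Stanley depth along the Koszul complex]{The Stanley depth along the whole Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(n,k)$ be the $k$-th syzygy module of the residue field of a polynomial ring in $n$ variables. Katth\"an and Sieg computed its Stanley depth for $k\geq\lfloor n/2\rfloor$. We show that for all $k$ and over every field the Stanley depth is $n(1-\gamma(k/n))-O(\sqrt{n\log n})$, where $\gamma$ is an explicit function. The error term is uniform in $k$, and as such it has the best possible order. The same formula holds for the Hilbert depth, so the two invariants agree asymptotically along the whole complex. The proof uses lattice paths and a deterministic random walk on signed decompositions.
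\end{abstract}

\maketitle

\section{Introduction}

A Stanley decomposition writes a multigraded module as a direct sum of free modules over polynomial subalgebras, and the \emph{Stanley depth} measures how large these subalgebras can be. The notion goes back to \cite{Sta}. Stanley's conjecture that it bounds the depth from above was refuted in \cite{DGKM}. The invariant remains hard to determine, especially when the graded components have dimension greater than one.

Bruns, Krattenthaler and Uliczka \cite{BKU} bounded the Stanley depth from above by the \emph{Hilbert depth}, which is read off from the Hilbert series. We write $\hdepth_1$ for its standard graded version. The multigraded version lies between $\sdepth$ and $\hdepth_1$.

Their test case was the $k$-th syzygy module $M(n,k)$ of $K$ over $R=K[X_1,\dots,X_n]$, where $K$ is a field. Bir\'o et al.\ \cite{BHKTY} proved that $\sdepth M(n,1)=\lceil n/2\rceil$. Katth\"an and Sieg \cite{KS} proved that $\sdepth M(n,k)=n-1$ for $\lfloor n/2\rfloor\le k<n$, and left the lower half of the complex open. There the best published bound we know is $\sdepth M(n,k)\ge\lfloor (n+k)/2\rfloor$ \cite[Corollary 3.3]{BKU}. If $k$ is proportional to $n$, it misses the Hilbert depth by a multiple of $n$ \cite[Section 4]{BKU}.

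We close this gap. Put $D(\beta\|p)=\beta\log\frac{\beta}{p}+(1-\beta)\log\frac{1-\beta}{1-p}$ and
\begin{equation}\label{eq:gamma}
\gamma(\beta):=\max_{\beta\le p<1/2}\ \frac{D(\beta\|p)}{-\log(1-2p)}\qquad(0<\beta<1/2).
\end{equation}
Further, let $\gamma(0)=1/2$ and $\gamma(\beta)=0$ for $\beta\ge1/2$.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for every field $K$ and all $1\le k\le n$,
\begin{multline*}
n\bigl(1-\gamma(k/n)\bigr)-C\sqrt{n\log n}\ \le\ \sdepth M(n,k)\\
\le\ \hdepth_1M(n,k)\ \le\ n\bigl(1-\gamma(k/n)\bigr).
\end{multline*}
\end{thm}

The new part is the lower bound, since the asymptotics of $\hdepth_1$ were found, in a different form, in \cite{BKU}. If $k/n\to\beta$, the theorem gives $\frac1n\sdepth M(n,k)\to1-\gamma(\beta)$. For $\beta=1/4$ this limit is about $0.963$, whereas the earlier bound gives $0.625$. If $k$ is fixed and $n$ is large, then Lemma~\ref{lem:gamma} turns the theorem into
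\[
\sdepth M(n,k)=\frac n2+\Bigl(\frac{\sqrt k}{2}+O(1)\Bigr)\sqrt{n\log n},
\]
with an absolute implied constant. For $k=1$ the last expression in the theorem exceeds the true value $\lceil n/2\rceil$ by $(\frac12+o(1))\sqrt{n\log n}$. Hence the error term cannot be replaced by $o(\sqrt{n\log n})$.

We do not decide whether $\sdepth M(n,k)=\hdepth_1M(n,k)$ holds exactly for all $n$ and $k$. We do prove this equality for a direct sum of copies, and one step below the range of \cite{KS}.

\begin{prop}\label{exact}
Let $1\le k\le n$.
\begin{enumerate}
\item For $r=(n+1)!$ one has $\sdepth M(n,k)^{\oplus r}=\hdepth_1M(n,k)$.
\item If $k\le\lfloor n/2\rfloor$, then $\sdepth M(n,k)\ge\lceil n/2\rceil+k-1$. For $k=\lfloor n/2\rfloor-1$, both depths of $M(n,k)$ equal $n-2$.
\end{enumerate}
\end{prop}

Free summands can raise the Hilbert and Stanley depth of a module \cite{Pop,IZ}, and our proof exploits this. After the preliminaries in Section~\ref{sec:dec}, we show in Section~\ref{sec:blocks} how to create free summands inside $M(n,k)$ by splitting off blocks of variables. In Section~\ref{sec:free} we reach the desired depth in the presence of sufficiently many free summands. Section~\ref{sec:proof} combines the two constructions.

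We write $[n]=\{1,\dots,n\}$. Logarithms are natural, and the constants in $O(\cdot)$ and $\asymp$ are absolute.

\section{Stanley and Hilbert Decompositions}\label{sec:dec}

For a finite set $V$ let $R_V=K[X_i:i\in V]$. Let $\Lambda_l(V)$ be the $l$-th module of the Koszul complex over $R_V$, with basis $e_G$ indexed by the $l$-subsets of $V$. Put $M_l(V)=\partial\Lambda_l(V)\subseteq\Lambda_{l-1}(V)$ for $l\ge1$, and $M_0(V)=K$. Then $\Lambda_l/M_{l+1}\cong M_l$. We identify subsets with squarefree multidegrees and write $h_l(F)=\dim M_l(V)_F$. Thus $h_l(F)=\binom{|F|-1}{l-1}$ for $F\ne\emptyset$.

A \emph{Stanley decomposition} of a finitely generated multigraded module $N$ is a finite vector space decomposition $N=\bigoplus K[Z_i]m_i$, where $m_i$ is homogeneous, $Z_i$ is a set of variables, and $K[Z_i]m_i$ is free over $K[Z_i]$. The largest possible value of $\min|Z_i|$ is $\sdepth N$. We put $\spd N=|V|-\sdepth N$ and $\spd 0=0$. The number $\hdepth_1N$ is the largest $d$ such that the $\mathbb Z$-graded Hilbert series of $N$ is a finite sum of terms $T^a/(1-T)^b$ with $b\ge d$. Clearly $\sdepth N\le\hdepth_1N$.

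All our modules are \emph{squarefree}: they are $\mathbb N^V$-graded, and multiplication by $X_i$ is bijective on $N_a\to N_{a+e_i}$ whenever $a_i>0$. For disjoint $A,C\subseteq V$, the \emph{interval} $w=(A,C)$ is the family of all $F$ with $A\subseteq F\subseteq V\setminus C$. We identify it with its indicator function and put
\[
A_w=A,\qquad z(w)=|C|,\qquad R_w=K[X_i:i\in V\setminus C](-A).
\]
A \emph{point} is an interval $(F,V\setminus F)$.

A multiset $\Dc$ of intervals is a \emph{Hilbert decomposition} of $N$ if each $F$ lies in exactly $\dim N_F$ of its members. We call $\Dc$ a \emph{shape} of $N$ if there are $m_w\in N_{A_w}$ such that, for every $F$, the elements $X^{F\setminus A_w}m_w$ with $F\in w$ form a basis of $N_F$. The $m_w$ then generate a Stanley decomposition with summands $R_w$. Moreover, $\spd N$ is the minimum of $\max_{w\in\Dc}z(w)$ over all shapes, see \cite[Sections 2 and 3]{IKM}.

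Shapes of a submodule and of its quotient combine to a shape of the module, by lifting generators. If the elements $X^{F\setminus A_w}m_w$ are only linearly independent for every $F$, then $\Dc$ extends to a shape by adding points. The results of \cite{BHKTY,BKU} and \cite{KS} quoted above give, for $l\ge1$,
\begin{align}
\spd M_l(V)&\le |V|/2,\label{eq:half}\\
\spd M_l(V)&\le 1\quad\text{if }l\ge\lfloor |V|/2\rfloor.\label{eq:ks}
\end{align}

We call a Hilbert decomposition \emph{transversal} if, for every $F$ and every family $I$ of members containing $F$,
\begin{equation}\label{eq:rado}
\dim\sum_{w\in I}X^{F\setminus A_w}N_{A_w}\ \ge\ |I|.
\end{equation}
The next lemma is the criterion of Ichim, Katth\"an and Moyano-Fern\'andez \cite{IKM}, combined with a field extension.

\begin{lem}\label{lem:rado}
Let $\Dc$ be a transversal Hilbert decomposition of $N$, and let $r>|V|$. Then $r$ copies of $\Dc$ form a shape of $N^r$.
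\end{lem}

\begin{proof}
Give the $m_w$ indeterminate coordinates. By Rado's theorem on independent transversals \cite{Rad}, the determinant expressing the basis condition at $F$ is a nonzero polynomial. The product of these determinants has degree at most $2^{|V|}$ in each indeterminate. So $\Dc$ is a shape of $N\otimes_KK'$ for every field $K'\supseteq K$ with more than $2^{|V|}$ elements. If $K$ is infinite, take $K'=K$. Otherwise take $[K':K]=r$ and restrict scalars.
\end{proof}

\section{Blocks in the Boolean Algebra}\label{sec:blocks}

For $l,\rho\ge1$ put
\[
N_{l,\rho}(V):=M_l(V)\oplus\Lambda_{l-1}(V)^{\rho-1}\subseteq\Lambda_{l-1}(V)^\rho .
\]
Tensor products are taken over $K$. The following notion allows us to increase $\rho$.

\begin{dfn}
A \emph{$c$-block} on $V$ is a shape $\Dc$ of $M_c(V)$ together with an integer $r(w)\ge1$ for each member $w$, called its \emph{gain}. We require that the multiset formed by taking $r(w)-1$ copies of each member $w$ extends to a shape of $M_{c+1}(V)$.
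\end{dfn}

Any shape of $M_c(V)$ is a block with all gains equal to $1$.

\begin{lem}\label{lem:split}
Let $V$ and $Y$ be disjoint, let $1\le c<l$, and let $\Dc$ be a $c$-block on $V$. Then one obtains a shape of $N_{l,\rho}(V\cup Y)$ by combining shapes of
\begin{enumerate}
\item[(a)] $\Lambda_i(V)\otimes N_{l-i,\rho}(Y)$ for $0\le i<c$,
\item[(b)] $R_w\otimes N_{l-c,\rho r(w)}(Y)$ for $w\in\Dc$,
\item[(c)] certain tensor products of an $R_V$-module with a free $R_Y$-module.
\end{enumerate}
The modules in \textup{(c)} have $\spd\le|V|$. For $\rho=1$ they include $M_i(V)\otimes\Lambda_{l-i}(Y)$ for $c+1<i\le l$.
\end{lem}

\begin{proof}
The module $M_l(V\cup Y)$ consists of the cycles $(v_i)$ in $\bigoplus_i\Lambda_i(V)\otimes\Lambda_{l-1-i}(Y)$. Filter it by requiring successively that $v_c,v_{c-1},\dots,v_0,v_{c+1},\dots,v_{l-1}$ vanish.

For $i<c$, the cycle condition and $v_{i+1}=0$ force $v_i\in\Lambda_i(V)\otimes M_{l-i}(Y)$. All these values occur, as the elements $\partial(e_G\otimes e_H)$ with $|G|=i$ show. For $i>c$, the condition $v_{i-1}=0$ forces $v_i\in M_{i+1}(V)\otimes\Lambda_{l-1-i}(Y)$. Again all values occur, now using $|G|=i+1$.

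Filter the free summands in the same way. The factors with $i\neq c$ are then of types (a) and (c). The factor with $i=c$ is
\begin{equation}\label{eq:E}
E=\Lambda_c(V)\otimes N'+M_{c+1}(V)\otimes P',
\end{equation}
where $N'=N_{l-c,\rho}(Y)\subseteq P'=\Lambda_{l-c-1}(Y)^\rho$.

Lift the Stanley decomposition of shape $\Dc$ to $\Lambda_c(V)$, and decompose $M_{c+1}(V)$ according to a shape $\Dc'$ as in the definition of a block. This splits $E$ into spaces $R_w\otimes N'$ for $w\in\Dc$ and $R_w\otimes P'$ for $w\in\Dc'$. Group each $w\in\Dc$ with its $r(w)-1$ copies in $\Dc'$. As $N'\oplus(P')^{r(w)-1}=N_{l-c,\rho r(w)}(Y)$, this gives (b). The remaining spaces are of type (c).
\end{proof}

\subsection{A block from lattice paths}
Sets like the $C_G$ below were used for interval packings in \cite{KSSY}, see also \cite{DM}. The proof of linear independence adapts the triangularity argument of \cite{KS} to steeper lattice paths.

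\begin{lem}\label{lem:path}
Let $c,d\ge1$ and $|V|=(c+1)(d+1)-1$. There is a $c$-block on $V$ in which every member either has gain $1$ and $z(w)\le d$, or is a point of gain $2$.
\end{lem}

\begin{proof}
Let $V=[b]$. For $S\subseteq V$ consider the path $H_S(j)=(d+1)|S\cap[j]|-j$, $0\le j\le b$. For $S\neq\emptyset$, let $\nu(S)$ be the first element of $S$ at which $H_S|_S$ is maximal. For a $c$-set $G$ put
\[
C_G=\{j\notin G:\nu(G\cup\{j\})=j\}.
\]

We first show that $|C_G|\le d$. Let $j\in C_G$, $S=G\cup\{j\}$ and $y=H_G(j)$. Since $H_S(b)=1>H_S(0)$, the position $j$ is the first global maximum of $H_S$. Therefore $H_G(i)\le y+d$ for $i<j$ and $H_G(i)\le y$ for $i\ge j$, while $H_G(j-1)=y+1$. So $1\le\max H_G-y\le d$, which leaves $d$ values for $y$. And $y$ determines $j$, because $j-1$ is the last position where $H_G>y$.

Attach $\partial e_G$ to the interval $(G,C_G)$. Suppose that these elements satisfy a nontrivial relation in some degree $F$. Among the sets occurring in it, choose $G$ with the largest sum of elements, and let $g=\nu(G)$. The coefficient of $e_{G\setminus\{g\}}$ must cancel. So some $G'=(G\setminus\{g\})\cup\{g'\}$ with $g'<g$ also occurs. Adding $g'$ to $G$ raises the path by $d+1$ from $g'$ on, so $g$ is still the first maximum among the elements of $G$. Hence $\nu(G\cup\{g'\})\in\{g,g'\}$, that is, $g\in C_{G'}$ or $g'\in C_G$. Both are impossible, since $F$ contains $g,g'$ and avoids $C_G\cup C_{G'}$.

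We can thus complete the intervals $(G,C_G)$ to a shape by adding points. Let $|F|=f\ge1$. A $c$-subset $G$ of $F$ with $C_G\cap F\ne\emptyset$ has the form $S\setminus\{\nu(S)\}$ for a $(c+1)$-subset $S$ of $F$. So the point $F$ is needed at most
\[
\binom{f-1}{c-1}-\binom fc+\binom f{c+1}=\binom{f-1}{c+1}
\]
times. Trivially it is also needed at most $\binom{f-1}{c-1}$ times. The smaller of these two numbers is at most $\binom{f-1}{c}=h_{c+1}(F)$. Decomposing $M_{c+1}(V)$ into points, we see that all our points can be given gain $2$.
\end{proof}

\subsection{A block with large gain}
When $k/n$ is small, we need larger gains at a comparable cost.

\begin{lem}\label{lem:large}
Let $d\ge1$ and $g=3d+2$. Let $J\ge2$ and $b\ge g(J+2)(J+3)$ be even. On a set of size $g+b$ there is a $3$-block in which every member either has gain $1$ and $z(w)\le d+b/2$, or has gain $J$ and $z(w)\le g+b/2$.
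\end{lem}

\begin{proof}
Let $\chi_i$ be the indicator of the event $i\in F$, and $\bar\chi_i=1-\chi_i$. Split a set $S$ of even size into pairs $\{i,j\}$, and let $(p_{st})$ be the product of the matrices
\[
\begin{pmatrix}\bar\chi_i&\chi_i\\ \bar\chi_i\chi_j&\bar\chi_j+\chi_i\chi_j\end{pmatrix}.
\]
Each $p_{st}$ is a sum of intervals with $z\le|S|/2$. The row sums are $1$ and the determinant is $y_S=\prod_{i\in S}\bar\chi_i$. Hence
\begin{equation}\label{eq:trace}
1+y_S=p_{11}+p_{22},\qquad 1-y_S=p_{12}+p_{21}.
\end{equation}

Partition a set $Y$ of size $b$ into $Y_1,\dots,Y_{J+2}$, with $|Y_j|=2g(J+2-j)$ for $j\le J+1$. Then $|Y_{J+2}|$ is even and at least $|Y_1|+2g$. Put $y_j=y_{Y_j}$, $y_{\ge j}=\prod_{i\ge j}y_i$ and $\pi_j=\prod_{i\le j}(1-y_i)$. We have
\begin{align*}
\pi_{j-1}y_{\ge j}&=\pi_{j-1}y_{\ge j+1}-\pi_jy_{\ge j+1},\\
\pi_{j-1}-\pi_{j+1}&=\pi_{j-1}\bigl(y_{j+1}+y_j(1-y_{j+1})\bigr).
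\end{align*}
Telescoping both identities, we can write the Hilbert function of $N_{1,2}(Y)$ as
\begin{multline*}
2-y_{\ge1}=y_1+\pi_{J+1}+\pi_J(1-y_{\ge J+1})\\
+\sum_{j=1}^J\pi_{j-1}\Bigl(y_{j+1}\bigl(1+(-1)^jy_{\ge j+2}\bigr)+y_j(1-y_{j+1})\Bigr).
\end{multline*}
Expand every factor $1\pm y_S$ by \eqref{eq:trace}. Let $\Dc_0$ be the family of intervals coming from $\pi_J(1-y_{\ge J+1})$. These are pairwise disjoint, they have $z\le b/2$, and each $A_w$ meets all of $Y_1,\dots,Y_J$. All other intervals have $z\le b/2-g$. Indeed, the terms involving $y_{\ge j+2}$ give $2z\le b-|Y_j|+|Y_{j+1}|$, and the remaining terms give $2z\le b-|Y_{J+2}|+|Y_1|$.

This Hilbert decomposition is a shape. To see this, identify $N_{1,2}(Y)_F$ with $K^2$ for $F\ne\emptyset$ and with $K\cdot(0,1)$ for $F=\emptyset$. Assign $(1,0)$ to $\Dc_0$ and to the summands with odd $j$. Assign $(1,1)$ to the intervals involving $p_{22}$ in the summands with even $j$, and $(0,1)$ to the rest. The part of the $j$-th summand that carries a given vector is at most $\pi_{j-1}-\pi_{j+1}$. So intervals with the same vector are disjoint. The three vectors are pairwise independent, and the only interval containing $\emptyset$ is $y_1$.

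Now let $|V|=g$. Apply Lemma~\ref{lem:split} to $M_3(V\cup Y)$, with the $2$-block of Lemma~\ref{lem:path}. Use the shape just found for the factors $N_{1,2}(Y)$, and \eqref{eq:half} for the factors $M_i(Y)$. All resulting intervals have $z\le d+b/2$, except the products of a point $F$ of gain $2$ with a member of $\Dc_0$. These have $z\le g+b/2$.

It remains to find $J-1$ copies of these products in a shape of $M_4(V\cup Y)$. By Lemma~\ref{lem:split} with $c=1$, it suffices to find them in $M_3(V)\otimes\Lambda_1(Y)$. The points of gain $2$ belong to a shape of $M_3(V)$. For $w\in\Dc_0$ and $j\le J$ choose $i\in A_w\cap Y_j$, and take the element $X^{A_w\setminus\{i\}}e_i$ of $\Lambda_1(Y)$. These elements are independent in every degree, because the members of $\Dc_0$ are disjoint. Thus $J$ copies of $\Dc_0$ extend to a shape of $\Lambda_1(Y)$.
\end{proof}

\section{Syzygies with Free Summands}\label{sec:free}

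\subsection{The function $\gamma$}

\begin{lem}\label{lem:gamma}
The number $\gamma(\beta)$ is the least $\gamma\ge0$ such that
\begin{equation}\label{eq:adm}
\lambda^\beta\mu^\gamma\le1-\tfrac12(1-\lambda)(1-\mu)\qquad\text{for all }\lambda,\mu\in(0,1].
\end{equation}
The function $\gamma$ is convex, continuous and nonincreasing. Moreover,
\begin{align*}
\tfrac12-\gamma(\beta)&\sim\tfrac12\sqrt{\beta\log(1/\beta)}&&(\beta\to0),\\
\gamma(\tfrac12-x)&\asymp x^2/\log(1/x)&&(0<x\le\tfrac14).
\end{align*}
\end{lem}

\begin{proof}
Put $p=(1-\mu)/2$. The infimum of $(1-p+p\lambda)\lambda^{-\beta}$ over $\lambda\in(0,1]$ is $1$ for $p\le\beta$, and $e^{-D(\beta\|p)}$ for $p\ge\beta$. This proves the first claim. After taking logarithms, \eqref{eq:adm} is linear in $(\beta,\gamma)$, which gives convexity and monotonicity.

Let $L=\log(1/\beta)$ and $s=-\log(1-2p)$. Then $\frac12-\gamma(\beta)$ is the minimum over $p\ge\beta$ of
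\[
\frac1s\Bigl(\log\cosh\frac s2+\beta\log\frac{p}{\beta(1-p)}+(1-\beta)\log\frac1{1-\beta}\Bigr),
\]
where all three terms are nonnegative. Let $\beta\to0$. For $p\le\sqrt\beta/L$, the third term alone contributes at least a constant times $\sqrt\beta L$. For larger $p$, the second term is at least $(\frac12-o(1))\beta L$, so the expression is at least $(\frac12-o(1))\sqrt{\beta L}$. The choice $s=2\sqrt{\beta L}$ attains this. Continuity at $0$ follows as well.

Finally let $\beta=\frac12-x$. We use $2(p-\beta)^2\le D(\beta\|p)\le(p-\beta)^2/(p(1-p))$. The right inequality gives $\gamma(\beta)\le6x^2/\log\frac1{2x}$. The left one, at $p=(1-x)/2$, gives $\gamma(\beta)\ge x^2/(2\log\frac1x)$.
\end{proof}

\subsection{Frames and chips}

\begin{dfn}
A \emph{frame} of degree $l$ and width $q$ on $[m]$ is a multiset of intervals obtained by choosing, $q$ times for every $l$-set $G$, a partition of $(G,\emptyset)$ into intervals. The members of these partitions have \emph{label} $G$. A \emph{chip} in the frame is a sub-multiset, with a sign on each member, whose signed sum is $h_l$.
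\end{dfn}

Chips are purely numerical objects. The next lemma supplies the linear algebra.

\begin{lem}\label{lem:chip}
Let $l,m,q,u\ge1$. Suppose that in each of the degrees $l$ and $l+1$ there is a frame of width $q$ on $[m]$ which contains a chip and whose members have $z\le u$. Then $\spd N_{l,\rho}([m])\le u$ for all $\rho\ge30qm^4$.
\end{lem}

\begin{proof}
In the frame of degree $l$, delete the negative members of the chip and double the positive ones. This gives a Hilbert decomposition $\Dc$ of $M_l\oplus\Lambda_l^q$. For each $i\in[m]$ add a frame of width $4q$ in which $(G,\emptyset)$ is split into $(G,\{i\})$ and $(G\cup\{i\},\emptyset)$ if $i\notin G$, and is left whole otherwise. We obtain a Hilbert decomposition of $M_l\oplus\Lambda_l^{q'}$ with $q'=(4m+1)q$. We claim that it is transversal.

Fix $F$ and $I$ as in \eqref{eq:rado}. Let $\Gc$ be the family of $l$-sets contained in some $A_w$ with $w\in I$. Let $\Gc'$ be its complement in $\binom Fl$, and $b=\min(|\Gc|,|\Gc'|)$. The dimension in \eqref{eq:rado} is $r+q'|\Gc|$, where $r\ge h_l(F)-|\Gc'|$ is the contribution of $M_l$.

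All members of $I$ have labels in $\Gc$, so $|I\cap\Dc|\le2q|\Gc|$. Also $|I\cap\Dc|\le h_l(F)+q|\Gc|+q|\Gc'|$. Together these give
\[
|I\cap\Dc|\le r+q|\Gc|+2qb.
\]
Call a pair $(G,i)\in\Gc\times F$ bad if $G\cup\{i\}$ contains a member of $\Gc'$. If $b>0$, the Johnson graph on $\binom Fl$ has smallest positive Laplace eigenvalue $|F|$, see \cite{BH}. So at least $|F|\,|\Gc|\,|\Gc'|/\binom{|F|}{l}\ge|F|b/2$ of its edges join $\Gc$ to $\Gc'$. A bad pair accounts for at most $l$ such edges. Hence there are at least $b/2$ bad pairs.

For a bad pair $(G,i)$, no member with label $G$ of the $i$-th added frame lies in $I$. Thus $|I\setminus\Dc|\le4q(m|\Gc|-b/2)$. Adding the two estimates proves the claim.

The same argument applies in degree $l+1$. By Lemma~\ref{lem:rado}, both $(M_l\oplus\Lambda_l^{q'})^{m+2}$ and $(M_{l+1}\oplus\Lambda_{l+1}^{q'})^{m+1}$ have $\spd\le u$. Since $\Lambda_l/M_{l+1}\cong M_l$, so does
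\[
M_l\oplus\Lambda_l^{m+1+(m+2)q'}\oplus\Lambda_{l+1}^{(m+1)q'}.
\]
Finally, $\Lambda_j$ embeds into $\Lambda_{j-1}^m$ by sending $e_G$ to $X_ie_{G\setminus\{i\}}$ in the $i$-th copy, where $i=\min G$. The cokernel has $\spd\le1$. So the displayed module embeds into $N_{l,\rho}$ with a cokernel of $\spd\le1$.
\end{proof}

We build chips one variable at a time. Fix positive integers $n,a,u$. A \emph{configuration at stage $m$} consists, for each $0\le l\le n+1$, of a frame of degree $l$ and width $(m+1)a$ on $[m]$, and of at most $a$ chips in it that share no member. All members of the frames satisfy $z\le u+1$. Each chip has a \emph{level} in $[u]$, which bounds $z$ on its members.

\begin{lem}\label{lem:move}
In a configuration at stage $m$, declare some chips \emph{rising} and some others \emph{staying}. Suppose that for each $l$ the staying chips of degree $l$ can be given distinct \emph{helpers}. Here a helper is a rising chip of degree $l$ or any chip of degree $l-1$, and its level does not exceed that of the chip it helps.

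Then there is a configuration at stage $m+1$ with one chip for each staying chip, at the same level, and one for each rising chip of level less than $u$, one level higher.
\end{lem}

\begin{proof}
For an interval $w$ on $[m]$, let $w0$, $w1$ and $w*$ be the intervals on $[m+1]$ in which $m+1$ is forbidden, required and unrestricted, respectively. Form the new frame of degree $l$ from
\begin{itemize}
\item $w0$ and $w1$, for $w$ in a rising chip of degree $l$;
\item $w*$, for all other $w$ in the old frame of degree $l$;
\item $w1$, for all $w$ in the old frame of degree $l-1$;
\item $a$ new copies of $(G,\emptyset)$, for every $l$-subset $G$ of $[m+1]$.
\end{itemize}
A rising chip $\kappa$ becomes $\kappa0+\Sigma$, where $\Sigma=\sum_{G\ni m+1}(G,\emptyset)$. A staying chip $\kappa$ with helper $\kappa'$ becomes $\kappa{*}-\kappa'1+\Sigma$ if $\kappa'$ has degree $l$, and $\kappa{*}+\kappa'1$ otherwise. Each chip takes its own copy of $\Sigma$, so the new chips share no member. Their signed sums equal $h_l$, because for $F\subseteq[m]$ we have $h_l(F\cup\{m+1\})=\binom{|F|}{l-1}$, and this equals $h_l(F)+h_{l-1}(F)$ for $l\ge1$. The bounds on $z$ are clear.
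\end{proof}

\subsection{Moving the chips}
Let $n$ be large and $1/n\le\beta<1/2$. We abbreviate
\begin{gather*}
\gamma=\gamma(\beta),\qquad \eta=\tfrac12-\gamma,\qquad x=\tfrac12-\beta,\qquad L=\log(1/\beta),\\
\delta=\sqrt{(\log n)/n},\qquad \Gamma=\frac{x}{\eta\gamma},\qquad \eps=\delta\Gamma,
\end{gather*}
and we assume that
\begin{equation}\label{eq:assume}
\eta\gamma\ge\delta .
\end{equation}
Convexity gives $\gamma\le x$. Hence $\eta\ge\beta$ and $\Gamma\ge1/\eta$, and \eqref{eq:assume} gives $\eps\le x$. By Lemma~\ref{lem:gamma} and the inequality $\log\frac1{2\eta}\ge2\gamma$,
\begin{equation}\label{eq:orders}
\eta^2\asymp\beta L,\qquad \gamma L=O\bigl(\log\tfrac1{2\eta}\bigr).
\end{equation}

\begin{prop}\label{prop:stable}
Under these assumptions there is $\rho_0\geq1$ with $\log\rho_0=O(\eps^{-1}\log n)$ such that
\[
\spd N_{l,\rho}([m])\le\gamma m+O(\delta n)
\]
whenever $1\le m\le n$, $l\ge\beta m$ and $\rho\ge\rho_0$.
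\end{prop}

In the proof the chips follow a real-valued distribution up to rounding, much as in the liar machine of Cooper and Ellis \cite{CE}.

\begin{proof}
\emph{Step 1: the position of the distribution.}
Put $\gamma_1=\gamma\bigl(\frac{\beta}{1+\eps}\bigr)+\frac1n$. By convexity,
\[
\gamma+\tfrac1n\le\gamma_1\le\gamma+\tfrac{\eps\eta}{1+\eps}+\tfrac1n\le\gamma+\tfrac\eta2.
\]
We have $\gamma_1=\gamma+O(\delta)$. For $x\ge1/8$ this holds because $\eps\eta=\delta x/\gamma=O(\delta)$. For $x<1/8$, convexity and Lemma~\ref{lem:gamma} give
\[
\gamma_1-\gamma-\tfrac1n\le\tfrac\eps x\,\gamma(\tfrac12-2x)=O(\eps\gamma/x)=O(\delta).
\]

Let $\alpha_0=(\frac12-\gamma_1)/\beta\le\eta/\beta$, and let $\xi_m$ be binomially distributed with parameters $m,\beta$. Define
\[
U(m,l)=\gamma_1m+\alpha_0\,\mathbb E\max(\xi_m-l,0).
\]
With $\alpha=\alpha_0\mathbb P(\xi_m\ge l)$ and $v=\gamma_1+\beta\alpha\le\frac12$, we have
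\begin{equation}\label{eq:U}
U(m,l-1)=U(m,l)+\alpha,\qquad U(m+1,l)=U(m,l)+v.
\end{equation}
For $m\le n$ and $l\ge\beta m$ the expectation is at most $\sqrt{\beta n}$. So \eqref{eq:orders} yields
\begin{equation}\label{eq:Ubound}
U(m,l)\le\gamma m+O(\delta n).
\end{equation}

\emph{Step 2: the profile of the distribution.}
Let $0\le\alpha\le\alpha_0$ and $v=\gamma_1+\beta\alpha$. Put $\theta(s,v)=(1-e^{-sv})/(1-e^{-s})$ for $s>0$, and $\theta(0,v)=v$. There is an absolute constant $C_0\ge2$ such that, for $s>0$,
\begin{equation}\label{eq:zone}
\theta(s,v)<\tfrac12\ \Longrightarrow\ sv<\log2,\quad s\le C_0\eta/\gamma,\quad s\alpha\le C_0L.
\end{equation}
Indeed, the hypothesis says $e^{-sv}>(1+e^{-s})/2$. This implies $sv<\log2$ and $\log\cosh(s/2)<s\eta$. If $\eta\ge1/4$, the first inequality and \eqref{eq:orders} suffice. If $\eta<1/4$, the first shows that $s$ is bounded. The second then gives $s=O(\eta)$, whence $s\alpha=O(\eta^2/\beta)=O(L)$.

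Put $\omega=4C_0L/\eps\geq4/\eps$, and define $t_2>\alpha_0$ and $t_1$ by
\[
(1-\alpha_0/t_2)^{\omega+1}=2\eta,\qquad t_1=\min\bigl(t_2,\ \omega\gamma/(C_0\eta)\bigr).
\]
Let $f(t)$ be proportional to $\min(t,t_2)^\omega$ for $t>0$, and zero for $t\le0$. Let $\Phi(t)=\int_{-\infty}^tf$, scaled so that $\Phi(t_1)=4n^3$. The function $\Phi$ is log-concave. Put $a=\lceil\Phi(n)\rceil$.

Since $\eps\eta\ge\delta$, we have $t_1=O(L/\delta)=O(\delta n)$. From $\log\frac1{2\eta}\le L\le\omega$ and \eqref{eq:orders} we get
\[
t_2=O\bigl(\alpha_0\omega/\log\tfrac1{2\eta}\bigr)=O\bigl(\omega/(\eta\gamma)\bigr),
\]
so $t_2/t_1=O(\gamma^{-2})$. Now $\Phi(n)\le4n^4(\omega+1)t_1^{-1}(t_2/t_1)^\omega$, where $\omega$ and $t_1^{-1}$ are $O(n)$. Both $L$ and $\log(1/\gamma)$ are at most $\log n$, and one of them is bounded. Hence
\begin{equation}\label{eq:a}
\log a=O(\eps^{-1}\log n).
\end{equation}

\emph{Step 3: the supply of helpers.}
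Put $\Phi^+(t)=\Phi(t)-\Phi(t-v)$ and $\Phi^-(t)=\Phi(t-v)-\Phi(t-1)$. We claim that for every real $t$ one of the following holds:
\begin{enumerate}
\item[(A)] $\Phi^-(t-i)\le\Phi^+(t-i)$ for all integers $i\ge0$;
\item[(B)] $\sum_{i\ge0}\Phi^-(t-i)+4n^2\le\sum_{i\ge0}\Phi^+(t-i)+\Phi(t-\alpha)$.
\end{enumerate}
Moreover, (A) holds if $\alpha=\alpha_0$.

We may assume $t>0$. Let $s=\omega/t$ if $t\le t_2$, and $s=0$ otherwise. Let $\theta=\theta(s,v)$. Since $f(y)e^{-sy}$ is nondecreasing for $y\le t$, we have $\Phi^+\ge\theta(\Phi^++\Phi^-)$ on $(-\infty,t]$. So (A) holds if $\theta\ge\frac12$. This includes the case $\alpha=\alpha_0$, where $v=\frac12$.

Let $\theta<\frac12$. Then $t\ge t_1$ by \eqref{eq:zone}, so $\Phi(t)\ge4n^3$. Thus (B) will follow from
\begin{equation}\label{eq:key}
2\theta+\Phi(t-\alpha)/\Phi(t)\ge1+1/n.
\end{equation}
If $t>t_2$, then $\theta=v\ge\gamma+\frac1n$. By log-concavity the quotient is at least $\Phi(t_2-\alpha_0)/\Phi(t_2)=2\eta$, and \eqref{eq:key} holds.

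If $t\le t_2$, then $\alpha/t=s\alpha/\omega\le\eps/4$ by \eqref{eq:zone}. Therefore
\[
\frac{\Phi(t-\alpha)}{\Phi(t)}=\Bigl(1-\frac\alpha t\Bigr)^{\omega+1}\ge\exp\Bigl(-s\alpha\,\frac{1+\eps/4}{1-\eps/4}\Bigr)\ge e^{-(1+\eps)s\alpha}=:\lambda.
\]
Apply \eqref{eq:adm} for $\beta/(1+\eps)$, with this $\lambda$ and $\mu=e^{-s}$. Its left side is $e^{-s(v-1/n)}$, so it reads $2\theta(s,v-\frac1n)\ge1-\lambda$. Finally,
\[
2\theta(s,v)-2\theta(s,v-\tfrac1n)=2e^{-sv}\,\frac{e^{s/n}-1}{1-e^{-s}}\ge\frac1n,
\]
because $sv<\log2$. This proves \eqref{eq:key}.

\emph{Step 4: rounding.}
Fix $m_0\le n$ and $l_0\ge\beta m_0$, and put $u=\lceil U(m_0,l_0)+t_1\rceil$. By \eqref{eq:Ubound}, $u\le\gamma m_0+O(\delta n)$. We may assume $l_0\le m_0$ and $u\le n$, since otherwise there is nothing to prove.

At stage $m$, the \emph{ideal number} of chips of degree $l$ and level $j\in[u]$ is $\Phi(t)-\Phi(t-1)$, where $t=j-U(m,l)$. As $U\ge0$, the ideal numbers up to level $j$ sum to $\Phi(t)\le a$. Take $\alpha$ and $v$ from \eqref{eq:U}. If an amount $\Phi^+(t)$ rises and an amount $\Phi^-(t)$ stays, we obtain exactly the ideal numbers of stage $m+1$.

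At stage $0$ we use the integer parts of the ideal numbers. This is possible: in degree $0$ each member of the frame is a chip, and in positive degree the empty family is a chip. At every stage we split the chips of each degree and level into rising and staying ones in the ratio $\Phi^+(t):\Phi^-(t)$. We round both numbers down, which discards at most one chip. So the actual numbers never exceed the ideal ones. In each degree the total deficit starts at no more than $n$ and grows by at most $n$ per stage. It therefore remains at most $2n^2$.

The sets of possible helpers are nested. So helpers exist provided that, for every $j$, the staying chips of level at most $j$ do not outnumber the possible helpers of level at most $j$. In case (A) this is true level by level, using only rising chips. This covers degree $0$, where $\alpha=\alpha_0$. In case (B) the term $4n^2$ absorbs the deficits in degrees $l$ and $l-1$. Hence Lemma~\ref{lem:move} applies at every stage.

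At stage $m_0$ the ideal totals in degrees $l_0$ and $l_0+1$ are at least $\Phi(t_1)>2n^2$. So both frames contain a chip. Lemma~\ref{lem:chip} gives $\spd N_{l_0,\rho}([m_0])\le u+1$ for all $\rho\ge\rho_0:=30(n+1)an^4$. By \eqref{eq:a}, $\rho_0$ has the required size.
\end{proof}

\section{Hilbert and Stanley Depth of the Syzygies}\label{sec:proof}

\subsection{The upper bound in Theorem~\ref{main}}
We may assume $k<n/2$. The Hilbert series of $M(n,k)$ is $Q(T)/(1-T)^n$, with $Q(T)=\sum_{j\ge k}(-1)^{j-k}\binom njT^j$. Let $u=n-\hdepth_1M(n,k)$. Then $Q$ is a sum of terms $T^a(1-T)^c$ with $c\le u$. For $0<\tau<1$ it follows that
\[
\Bigl(\frac{1-\tau}{1+\tau}\Bigr)^u|Q(-\tau)|\le Q(\tau)\le\binom nk\tau^k.
\]
The second inequality holds because $M_k$ is a quotient of $\Lambda_k$.

Let $k/n\le p<1/2$ and $\tau=p/(1-p)$, and let $\xi$ be binomially distributed with parameters $n,p$. Multiplying by $(1-p)^n$, we get $(1-2p)^u\,\mathbb P(\xi\ge k)\le\mathbb P(\xi=k)$. With Chernoff's bound this gives
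\[
(1-2p)^u\le\mathbb P(\xi\le k)\le e^{-nD(k/n\|p)}.
\]
Hence $u\ge n\gamma(k/n)$. \qed

\subsection{The lower bound in Theorem~\ref{main}}
We may assume that $n$ is large. First take $\beta=k/n$, and suppose that \eqref{eq:assume} fails. If $\gamma\ge1/4$, then $\eta<4\delta$ and \eqref{eq:half} already gives the result. Otherwise $\gamma<4\delta$, and we decrease $\beta$ until $\gamma(\beta)=4\delta$. This changes $\gamma n$ by $O(\delta n)$ and makes \eqref{eq:assume} true. So we may work under the assumptions of Proposition~\ref{prop:stable}, with $k\ge\beta n$. Put
\[
\sigma(m,\rho)=\max_{l\ge\beta m}\spd N_{l,\rho}([m]).
\]
We must show that $\sigma(n,1)\le\gamma n+O(\delta n)$.

\begin{lem}\label{lem:rec}
There are integers $B\ge1$ and $2\le J\le n$, with $\eta B=O(\delta n)$, and an absolute constant $C_1$, such that for $m>4B$
\[
\sigma(m,\rho)\le\max\bigl\{B,\ \gamma B+\sigma(m-B,\rho),\ \gamma B+C_1\Gamma\log J+\sigma(m-B,J\rho)\bigr\}.
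\]
\end{lem}

\begin{proof}
Let $\beta_0>0$ be a sufficiently small absolute constant.

Suppose that $\beta<\beta_0$. Put $d=\lceil8\eta/\beta\rceil$, $g=3d+2$, $b=2\lceil3/(2\beta)\rceil$ and $B=g+b$. Then $3\le\beta B\le4$. Let $J$ be the largest even integer with $g(J+2)(J+3)\le b$. Then $J\asymp\eta^{-1/2}$, so $2\le J\le n$ and $\log J\asymp L$. By \eqref{eq:orders}, both $g$ and $\eta B$ are $O(L/\eta)$. This is $O(\Gamma\log J)$ and also $O(\delta n)$.

Apply Lemma~\ref{lem:split} with the block of Lemma~\ref{lem:large}. The members of gain $1$ have $z\le d+b/2\le(B-d)/2\le\gamma B$. Those of gain $J$ have $z\le\gamma B+g$. The index $l$ drops by at most $3\le\beta B$, so it remains at least $\beta(m-B)$. This proves the claim.

Now suppose that $\beta\ge\beta_0$. Put $J=2$ and
\[
d=\lceil2/\beta_0\rceil,\qquad c'=\lceil(d+1)/(2\gamma)\rceil,\qquad c=\lceil2xc'\rceil.
\]
Apply Lemma~\ref{lem:split} twice. First use the $c$-block of Lemma~\ref{lem:path}, on $g=(c+1)(d+1)-1$ variables. Then use a $c'$-block on $2c'+1$ further variables, with all gains $1$ and $z\le1$. It exists by \eqref{eq:ks}.

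Let $B=g+2c'+1=O(1/\gamma)=O(\delta n)$. The index drops by at most $c+c'\le2c+2\beta c'\le\beta B$. The members of gain $1$ contribute $z\le d+1\le\gamma B$ in total. Those of gain $2$ contribute at most $g+1=O(x/\gamma)=O(\Gamma)$. The modules of type (c) contribute at most $B$.
\end{proof}

Choose $\Delta=O(\delta n)$ at least as large as $4\eta B$ and as the error term in Proposition~\ref{prop:stable}. We show by induction on $m\le n$ that, for all $\rho\ge1$,
\[
\sigma(m,\rho)\le\gamma m+\Delta+C_1\Gamma\max\bigl(0,\log(J\rho_0/\rho)\bigr).
\]
For $\rho\ge\rho_0$ this is Proposition~\ref{prop:stable}. For $m\le4B$ it follows from \eqref{eq:half}, since $m/2=\gamma m+\eta m$. In the remaining case we apply Lemma~\ref{lem:rec}. Its first term is $B=2\gamma B+2\eta B\le\gamma m+\Delta$, and the other two obey the bound by induction.

Finally, $\Gamma\log(J\rho_0)=O(\Gamma\eps^{-1}\log n)=O(\delta n)$. Taking $m=n$ and $\rho=1$ completes the proof of Theorem~\ref{main}. \qed

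\subsection{Proof of Proposition~\ref{exact}}
(1) Let $M=M(n,k)$ have Hilbert series $H(T)$, and let $d=\hdepth_1M$. By Uliczka's theorem \cite{Uli}, $d$ is the largest integer for which $(1-T)^dH(T)=\sum b_jT^j$ has nonnegative coefficients. In particular $\sdepth M^r\le\hdepth_1M^r=d$.

With $y=T/(1-T)$ we have
\[
\sum_Fh_k(F)y^{|F|}=H(T)=\sum_jb_jy^j(1+y)^{d-j}.
\]
Take each interval with $z(w)=n-d$ and $|A_w|=j\le d$ exactly $b_j\,j!\,(d-j)!\,(n-d)!$ times. These are $n!\,b_j$ intervals for each $j$. By the displayed identity and symmetry, they cover each $F$ with $|F|\le d$ exactly $n!\,h_k(F)$ times. Adding points for the larger sets, we get a symmetric Hilbert decomposition of $M^{n!}$ with $z\le n-d$.

For fixed $F$, the left side of \eqref{eq:rado} minus $|I|$ is a submodular function of $I$. So it has a unique largest minimizer $I$, which is invariant under the permutations of $F$. If $I\ne\emptyset$, then every $k$-subset of $F$ lies in some $A_w$ with $w\in I$. The sum in \eqref{eq:rado} is then all of $(M^{n!})_F$, whose dimension is at least $|I|$. Hence the minimum is nonnegative and the decomposition is transversal. Now apply Lemma~\ref{lem:rado} with $n+1$ copies.

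(2) We prove $\spd M(n,k)\le\lfloor n/2\rfloor-k+1$ by induction on $n$. The cases $k=1$ and $k=\lfloor n/2\rfloor$ are \eqref{eq:half} and \eqref{eq:ks}. For the others let $V=\{1,2\}$ and $Y=[n]\setminus V$. The filtration in the proof of Lemma~\ref{lem:split} also works for $c=0$. For $\rho=1$ its factors are a free module and the module $E$ of \eqref{eq:E}, with $N'=M_k(Y)$ and $P'=\Lambda_{k-1}(Y)$.

Lift an optimal Stanley decomposition of $P'/N'\cong M_{k-1}(Y)$ to a vector space complement $P''$ of $N'$ in $P'$. Then
\[
E=K[X_1]N'\ \oplus\ X_1X_2R_VN'\ \oplus\ X_2K[X_2]P'\ \oplus\ X_1R_VP''.
\]
Therefore
\[
\spd M(n,k)\le\max\bigl(\spd M(n-2,k)+1,\ \spd M(n-2,k-1)\bigr),
\]
and the bound follows. The last assertion holds because $\hdepth_1M(n,k)\le n-\lceil\frac{n-k}{k+1}\rceil\le n-2$ for $k<\lfloor n/2\rfloor$, by \cite[Proposition 3.6]{BKU}. \qed

\end{document}
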